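\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{A proof of Bj\"orner's totally nonnegative conjecture by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $f$-vector of a simplicial $d$-polytope is the product of its $g$-vector and a matrix $M_d$. Bj\"orner conjectured that $M_d$ has no negative minors, and Bj\"orklund and Engstr\"om proved this with a weighted planar network. We give a short proof by induction on $d$, which uses only the product rule for derivatives and the linearity of the determinant in each row.
\end{abstract}

\section{Introduction}

Consider a simplicial polytope $P$ of dimension $d$ with $f_j$ faces of dimension $j$, and put $f_{-1}=1$. Its $f$-vector is $f=(f_{-1},f_0,\ldots,f_{d-1})$. Its $g$-vector $g=(g_0,\ldots,g_{\lfloor d/2\rfloor})$ has entries $g_0=1$ and $g_i=h_i-h_{i-1}$, where
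\[
\sum_{i=0}^{d}h_i\,x^{d-i}=\sum_{j=0}^{d}f_{j-1}\,(x-1)^{d-j}.
\]
The two vectors are related by the McMullen correspondence $f=g\cdot M_d$ (see \cite{B,Z}), in which $M_d$ is the matrix with entries
\[
m_{ij}=\binom{d+1-i}{d+1-j}-\binom{i}{d+1-j},
\qquad 0\le i\le\lfloor d/2\rfloor,\quad 0\le j\le d.
\]
Here column $0$ belongs to $f_{-1}$. It is left out in \cite{B}, and keeping it only adds minors to be checked. For example,
\[
M_3=\begin{pmatrix}1&4&6&4\\0&1&3&2\end{pmatrix},
\qquad
M_4=\begin{pmatrix}1&5&10&10&5\\0&1&4&6&3\\0&0&1&2&1\end{pmatrix}.
\]

A matrix without negative minors is called \emph{totally nonnegative}. Bj\"orner \cite{B} conjectured that $M_d$ is such a matrix, having settled the minors of order two. We know of two proofs. Bj\"orklund and Engstr\"om \cite{BE} construct a planar network, count its paths by the ballot formula, choose arc weights that turn these counts into the entries of $M_d$, and apply the lemma of Lindstr\"om \cite{L} and Gessel and Viennot \cite{GV}. Gal \cite{G} writes $M_d$ as a product of two matrices that depend on the parity of $d$. He verifies the factorization through a second order differential equation, and the total nonnegativity of the factors through lattice paths.

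The proof in this note needs no paths and no earlier result on total nonnegativity. It rests on one observation: if the rows of $M_d$ are read as polynomials, then the derivative of each is a nonnegative combination of at most two adjacent rows of $M_{d-1}$.

\section{Derivatives and nonnegative minors}

For integers $a,b\ge0$ let
\[
q_{a,b}(t)=t^a(1+t)^b-t^b(1+t)^a .
\]
The coefficient of $t^j$ in $q_{a,b}$ is $\binom{b}{a+b-j}-\binom{a}{a+b-j}$. So the rows of $M_d$ list the coefficients of the polynomials $q_{a,b}$ with $a<b$ and $a+b=d+1$, the row number being $a$. The product rule gives
\begin{equation}\label{eq:der}
q_{a,b}'=a\,q_{a-1,b}+b\,q_{a,b-1},
\end{equation}
where the first term is absent if $a=0$.

\begin{theorem}
For every $d\ge0$, all minors of $M_d$ are nonnegative.
\end{theorem}

\begin{proof}
We use induction on $d$, starting from $M_0=(1)$. Let $d\ge1$, and take a minor of $M_d$ with rows $i_1<\cdots<i_r$ and columns $j_1<\cdots<j_r$. Column $0$ of $M_d$ is $(1,0,\ldots,0)^T$, so a minor that uses it equals $0$, $1$, or a minor that does not use it. We may therefore assume $j_1\ge1$.

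Let $a<b$ and $a+b=d+1$. On the right of \eqref{eq:der}, the polynomial $q_{a-1,b}$ is row $a-1$ of $M_{d-1}$ unless $a=0$, and $q_{a,b-1}$ is row $a$ of $M_{d-1}$ unless $a=b-1$. In each exceptional case the term in question is zero. Hence the derivative of row $a$ of $M_d$ is a nonnegative combination of those of the rows $a-1$ and $a$ that exist in $M_{d-1}$.

Multiply each column $j_s$ of the minor by $j_s$. This preserves the sign, and the entries become the coefficients of $t^{j_1-1},\ldots,t^{j_r-1}$ in the derivatives of rows $i_1,\ldots,i_r$. By linearity in each row, the resulting determinant is a nonnegative combination of determinants formed from the columns $j_1-1,\ldots,j_r-1$ and rows $k_1,\ldots,k_r$ of $M_{d-1}$, where $k_s\in\{i_s-1,i_s\}$. Since
\[
k_s\le i_s\le i_{s+1}-1\le k_{s+1},
\]
each of these has two equal rows or is a minor of $M_{d-1}$. By induction none of them is negative.
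\end{proof}

As an illustration, the derivatives of the rows of $M_4$ are
\[
\begin{pmatrix}5&20&30&20\\1&8&18&12\\0&2&6&4\end{pmatrix}
=\begin{pmatrix}5&0\\1&4\\0&2\end{pmatrix}M_3 .
\]

The ingredients of the proof have appeared before, although we have not seen them combined in this way. The row polynomials occur in Gal's computation \cite{G}. Identity \eqref{eq:der} is the algebraic form of McMullen's formula for the vertex links of $P$,
\[
\sum_{v}g_k(\mathrm{lk}\,v)=(k+1)\,g_{k+1}+(d+1-k)\,g_k ,
\]
see \cite[p.~183]{M} and \cite[Lemma 2.5]{NZ}. It is also implicit in the network of \cite{BE}, which is the closest earlier work. After the rescaling used there, \eqref{eq:der} becomes Pascal's rule for the ballot numbers $\binom{j}{i}-\binom{j}{d+1-i}$, and so it sorts the paths by their first step. Chavez and Yamzon \cite{CY} compare the networks for $d=2n$ and $d=2n-1$ in order to study the maximal minors. Finally, passing total nonnegativity along a recurrence is a standard technique, see for instance \cite{CLW} and \cite[Theorem 9.4]{PSZ}. The point of this note is that \eqref{eq:der} can be read off directly from $M_d$, after which the network, its weights, the ballot formula and the lemma on disjoint paths can all be dropped.

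\begin{thebibliography}{99}

\bibitem{BE}
M.~Bj\"orklund and A.~Engstr\"om,
\emph{A proof of Bj\"orner's totally nonnegative conjecture}, arXiv:math/0612332.
Published as \emph{The $g$-theorem matrices are totally nonnegative},
J. Combin. Theory Ser. A \textbf{116} (2009), 730--732.

\bibitem{B}
A.~Bj\"orner,
\emph{A comparison theorem for $f$-vectors of simplicial polytopes},
Pure Appl. Math. Q. \textbf{3} (2007), 347--356.

\bibitem{CY}
A.~Chavez and N.~Yamzon,
\emph{The Dehn--Sommerville relations and the Catalan matroid},
arXiv:1512.04513.

\bibitem{CLW}
X.~Chen, H.~Liang and Y.~Wang,
\emph{Total positivity of recursive matrices},
arXiv:1601.05645.

\bibitem{G}
\'S.~R.~Gal,
\emph{Decomposing Bj\"orner's matrix},
arXiv:1011.6612.

\bibitem{GV}
I.~Gessel and G.~Viennot,
\emph{Binomial determinants, paths, and hook length formulae},
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{L}
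B.~Lindstr\"om,
\emph{On the vector representations of induced matroids},
Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{M}
P.~McMullen,
\emph{The maximum numbers of faces of a convex polytope},
Mathematika \textbf{17} (1970), 179--184.

\bibitem{NZ}
I.~Novik and H.~Zheng,
\emph{Simplicial spheres with $g_k=1$},
arXiv:2601.10072.

\bibitem{PSZ}
M.~P\'etr\'eolle, A.~D.~Sokal and B.-X.~Zhu,
\emph{Lattice paths and branched continued fractions: An infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity},
arXiv:1807.03271.

\bibitem{Z}
G.~M.~Ziegler,
\emph{Lectures on Polytopes},
Graduate Texts in Mathematics 152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
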